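\documentclass{amsart}
\usepackage[tmargin=1in,lmargin=1.35in,rmargin=1.35in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{ttheorem}{Tian's criterion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Xn}{X^\circ}
\newcommand{\hD}{\widehat{\Delta}}
\newcommand{\hT}{\widehat{\Theta}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\divisor}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\glct}{glct}

\title[Thresholds of symmetric Fano T-varieties]
{A short proof of the threshold formula for symmetric Fano T-varieties}
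\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32Q20 (Primary) 14L30, 14J45 (Secondary)}
\keywords{K\"ahler-Einstein metric, torus action, Fano variety,
log canonical threshold}

\begin{document}

\begin{abstract}
S\"u\ss{} showed that the equivariant global log canonical threshold of a
symmetric Fano $T$-variety can be read off from its Chow quotient, and deduced
a criterion for the existence of K\"ahler-Einstein metrics. We give a short
proof which needs neither polyhedral divisors nor toroidal resolutions. Adding
a general invariant anticanonical divisor reduces the formula to the case of
log Calabi-Yau pairs, and such a pair may be replaced by a product.
\end{abstract}

\maketitle

\section{Introduction}
A Fano manifold is K\"ahler-Einstein as soon as its $\alpha$-invariant with
respect to some compact group of symmetries is large enough \cite{Tian}.
Batyrev and Selivanova \cite{BS} verified this condition for symmetric toric
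manifolds. S\"u\ss{} \cite{Suess} extended their result to tori of any
dimension, by computing the invariant on a torus quotient. In complexity one
there is now a complete criterion for manifolds in terms of K-stability
\cite{IS}. In higher complexity S\"u\ss's formula has produced further
examples \cite{Cable}, and to our knowledge its original proof has remained the
only one. The purpose of this note is to give a simpler proof.

Throughout, $X$ is a complex log terminal Fano variety with an effective action
of a torus $T=(\CC^*)^m$, $m\geq 1$, and $G\subset\Aut(X)$ is a finite group
normalizing $T$. We assume that $X$ is \emph{symmetric}, meaning that $G$ fixes
no non-zero element of the character lattice $M$ of $T$. We write $GT$ for the
group generated by $G$ and $T$, and $\Xn$ for the open set of points with
finite stabilizer in $T$. As in \cite[Section~3]{Suess}, we let
$\pi\colon X\dashrightarrow Y$ be the map to the normalized Chow quotient, or
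to a normal projective $G$-equivariant birational modification of it. The
\emph{complexity} of $X$ is $\dim Y$. In complexity one, a fiber of
$\pi|_{\Xn}$ is \emph{non-reduced} if it contains a point with non-trivial
stabilizer.

\begin{theorem}[{\cite[Theorem~1.1]{Suess}}]\label{thm:one}
Suppose that $X$ has complexity one. Each of the following conditions implies
that $X$ is K\"ahler-Einstein:
\begin{enumerate}
\item at least three fibers are non-reduced;
\item some element of $G$ interchanges two non-reduced fibers;
\item no point of $Y$ is fixed by $G$.
\end{enumerate}
\end{theorem}

The link with global log canonical thresholds is the following known criterion,
whose sources are given in Section~\ref{sec:lct}.

\begin{ttheorem}
If $\glct_{GT}(X)>\frac{\dim X}{\dim X+1}$, then $X$ is K\"ahler-Einstein.
\end{ttheorem}

A $T$-invariant prime divisor $D\subset X$ is \emph{vertical} if it meets
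$\Xn$, and \emph{horizontal} otherwise. A vertical divisor lies over a prime
divisor of $Y$, and its generic stabilizer has a finite order $\mu(D)$. Let
$m_Z$ be the largest value of $\mu(D)$ for $D$ over $Z$, and put
$B=\sum_Z(1-\frac1{m_Z})Z$. The main theorem is the following.

\begin{theorem}[{\cite[Theorem~1.2]{Suess}}]\label{thm:main}
If $\pi$ is a morphism on $\Xn$, then
\[\glct_{GT}(X)=\min\{1,\glct_G(Y,B)\}.\]
\end{theorem}

\begin{remark}
In \cite{Suess} the morphism $\Xn\to Y$ is also required to be surjective; this
turns out to be automatic. The left hand side is written there as
$\glct_G(X)$. It has to be taken over divisors invariant under both $G$ and
$T$, as it is in the proof in \cite[Section~5]{Suess} and in the restatement in
\cite{Cable}. With $G$ alone the formula is false, see Example~\ref{ex:line}.
\end{remark}

The proof in \cite{Suess} uses polyhedral divisors to lift a log resolution of
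$Y$ to a toroidal resolution of $X$, and then compares vertical and horizontal
discrepancies on the two. We avoid all of this by completing a pair
$(X,\lambda Q)$ to a log Calabi-Yau pair $(X,\lambda Q+(1-\lambda)Q')$, where
$Q'$ comes from a general $T$-invariant section of a multiple of $-K_X$. Log
canonicity of the new pair is a property of a rational differential form, so it
can be tested on the birational model $Y\times(\PP^1)^m$. By Bertini's theorem
$Q'$ does no harm on the semistable locus. The key observation is that, by
symmetry, this locus contains an open set whose orbit space is all of $Y$.

The individual tools are not new. Completing a pair by a general divisor and
passing to crepant birational models are standard in the study of log
Calabi-Yau pairs, see e.g.\ \cite{KX}. The birational splitting of $X$ as
$Y\times T$ is classical, and is used in K-stability for instance in \cite{Li}.
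We also use the simplest cases of Luna's slices \cite{Luna} and of variation of
GIT quotients \cite{DH}. The correspondence between invariant divisors on $X$
and on $Y$, with the use of symmetry to establish it, is
\cite[Lemma~5.1]{Suess}, and the coefficients found in
Section~\ref{sec:slices} go back to \cite{PS}. We prove these statements here
rather than quote them. Lemma~\ref{lem:free} is related to the known positivity
of quotients of Fano varieties \cite{Futaki,BGLM}, which we do not use.

\section{Log canonical thresholds}\label{sec:lct}
A \emph{pair} $(W,\Delta)$ is a normal variety with a $\QQ$-divisor, not
necessarily effective, such that $K_W+\Delta$ is $\QQ$-Cartier. It is \emph{log
canonical (l.c.)} if every prime divisor over $W$ has non-negative log
discrepancy. Subtracting an effective $\QQ$-Cartier divisor from $\Delta$
preserves this property.

\begin{definition}
For a projective pair $(W,\Delta)$ with an action of a group $\Gamma$, the
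\emph{global log canonical threshold} $\glct_\Gamma(W,\Delta)$ is the supremum
of the $\lambda\in\QQ_{\geq0}$ such that $(W,\Delta+\lambda F)$ is l.c.\ for
every effective $\Gamma$-invariant $F\sim_\QQ-K_W-\Delta$.
\end{definition}

We call a $\QQ$-divisor \emph{anticanonical} if it is $\QQ$-linearly equivalent
to $-K_W$; it need not be effective. By a \emph{form of level $k$} we mean a
non-zero rational section of the $k$-th power of the canonical sheaf,
$k\geq1$. The anticanonical divisors are exactly the divisors
\[\Delta_W(\omega):=-\tfrac1k\divisor_W(\omega),\]
where $\omega$ is a form of some level $k$. If $W$ is projective, the divisor
determines the form up to constants and powers. We need four standard facts.

\begin{lemma}\label{lem:lc}
\leavevmode
\begin{enumerate}
\item The log discrepancy of a prime divisor $E$ over $(W,\Delta_W(\omega))$ is
$1+\frac1k\ord_E\omega$. Hence, if the pair defined by $\omega$ is l.c.\ on one
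normal projective model of $\CC(W)$, it is l.c.\ on all of them.
\item If $f\colon W'\to W$ is a finite surjective morphism of normal varieties,
then $(W,\Delta_W(\omega))$ is l.c.\ if and only if
$(W',\Delta_{W'}(f^*\omega))$ is.
\item A pair is l.c.\ if and only if its product with $(T,0)$ is. The same
holds for the product with $((\PP^1)^m,\partial)$, where $\partial$ is the
toric boundary.
\item If $H$ is a general member of a base point free linear system and
$c\in[0,1]\cap\QQ$, then $(W,\Delta)$ is l.c.\ if and only if $(W,\Delta+cH)$
is.
\end{enumerate}
\end{lemma}
\begin{proof}
For $f\colon W'\to W$ birational or finite surjective we have
$K_{W'}+\Delta_{W'}(f^*\omega)=f^*(K_W+\Delta_W(\omega))$. This gives (i). It
also gives (ii), because log canonicity is preserved in both directions by
finite crepant morphisms \cite[Proposition~5.20]{KM}. For (iii), multiply a log
resolution by the second factor. For (iv), apply Bertini's theorem on a log
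resolution.
\end{proof}

\begin{example}\label{ex:line}
Let $X=\PP^1$, $T=\CC^*$ and $G=\langle x\mapsto 1/x\rangle$. Then $Y$ is a
point, and both sides of Theorem~\ref{thm:main} equal $1$. But the
anticanonical divisor $2\cdot\{1\}$ is $G$-invariant, so the threshold of $X$
with respect to $G$ alone is $\frac12$.
\end{example}

\begin{remark}
For manifolds Tian's criterion comes from \cite{Tian} and Demailly's appendix
to \cite{CS}. For log terminal $X$ the published statement reads as follows.
Let $\Gamma\subset\Aut(X)$ be reductive and $\lambda>\frac{\dim X}{\dim X+1}$,
and let $(X,\frac\lambda k\mathcal M)$ be l.c.\ for all $k$ and all
$\Gamma$-invariant linear systems $\mathcal M\subset|-kK_X|$. Then $X$ is
K-polystable \cite[Corollary~1.3]{Zhuang}, and so carries a (weak)
K\"ahler-Einstein metric \cite[Theorem~1.6]{LXZ}. For $\Gamma=GT$ it is enough
to test invariant divisors, cf.\ \cite{Cable}. Indeed, $\mathcal M$ has a
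$T$-invariant member. The average of its $G$-translates is $GT$-invariant, and
along every divisor over $X$ its order is at least that of $\mathcal M$. The
criterion is needed only for Theorem~\ref{thm:one}.
\end{remark}

\section{Torus quotients and invariant forms}\label{sec:quotients}
We use only two properties of the normal projective $G$-variety $Y$: its
function field is $\CC(X)^T$, and it has a morphism, compatible with $\pi$, to
every GIT quotient of $X$. Both hold because the normalized Chow quotient is
the normalized main component of the limit of the GIT quotients
\cite[Section~2]{BHK}.

Fix a very ample multiple $L$ of $-K_X$, with the natural action of $GT$, and a
basis of $H^0(X,L)$ consisting of $T$-eigenvectors $s_0,\dots,s_N$ with weights
$u_0,\dots,u_N$. The functions $s_i/s_0$ generate $\CC(X)$, and their weights
generate $M$ since the action is effective. So there are semi-invariant
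rational functions $t_1,\dots,t_m$ whose weights form a basis of $M$, and
\[\CC(X)=\CC(Y)(t_1,\dots,t_m).\]
Thus $X$ is birational to $Y\times(\PP^1)^m$. For a form $\eta=f\eta_0^{k}$ on
$Y$, with $\eta_0$ of level one, put
\[\widehat\eta=f\cdot\Bigl(\eta_0\wedge\frac{dt_1}{t_1}\wedge\dots\wedge
\frac{dt_m}{t_m}\Bigr)^{k}.\]
These are precisely the $T$-invariant forms on $X$, because the ratio of two
invariant forms of the same level lies in $\CC(Y)$. For $\Delta=\Delta_Y(\eta)$
we set $\hD=\Delta_X(\widehat\eta)$. The map $\Delta\mapsto\hD$ on
anticanonical divisors is well defined and injective. It respects rational
convex combinations, as these correspond to products of forms.

\begin{lemma}\label{lem:product}
\leavevmode
\begin{enumerate}
\item $(X,\hD)$ is l.c.\ if and only if $(Y,\Delta)$ is. Moreover, some divisor
over $X$ has log discrepancy $0$ for $(X,\hD)$.
\item The map $\Delta\mapsto\hD$ is a bijection from the $G$-invariant
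anticanonical divisors on $Y$ to the $GT$-invariant anticanonical divisors
on $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) On $Y\times(\PP^1)^m$ the form $\widehat\eta$ defines the product of
$(Y,\Delta)$ and $((\PP^1)^m,\partial)$. Apply Lemma~\ref{lem:lc}(i) and (iii).
The divisor $\{t_1=0\}$ has log discrepancy $0$.

(ii) Any other choice of the $t_i$ has the shape $f_i\prod_jt_j^{a_{ij}}$ with
$f_i\in\CC(Y)^*$ and $\det(a_{ij})=\pm1$. Since $\eta_0\wedge df_i=0$, it
changes $\widehat\eta$ at most by a sign. For $g\in G$ the $g^*t_i$ are such a
choice, so our injective map is $G$-equivariant. It remains to show that a
$GT$-invariant divisor $\Delta_X(\omega)$ lies in its image. The group $GT$
acts on $\CC\omega$ by a character. Its restriction to $T$ is a $G$-fixed
element of $M$, hence trivial, and so $\omega$ is $T$-invariant.
\end{proof}

Next we recall the GIT quotients of $X$, see \cite{DH}. For $x\in X$ let $P_x$
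be the convex hull of $\{u_i\mid s_i(x)\neq0\}$. Only finitely many polytopes
occur, and $x\in\Xn$ if and only if $\dim P_x=m$. For general $x$ we get the
convex hull $P$ of all the $u_i$. For a rational point $u\in P$, the set
\[U_u=\{x\in X\mid u\in P_x\}\]
is the semistable locus for the linearization of $L$ shifted by $u$. It has a
good quotient $U_u\to Y_u$, with $Y_u$ normal and projective. In particular,
$U_0$ is the set where some $T$-invariant section of a power of $L$ does not
vanish.

Call $u$ \emph{generic} if it lies in no $P_x$ of dimension less than $m$. The
sets $U_u$ with $u$ generic form an open cover of $\Xn$. In each of them all
orbits have the same dimension and are therefore closed, so the fibers of
$U_u\to Y_u$ are single orbits. Hence the invariant prime divisors of $U_u$ are
exactly the preimages of the prime divisors of $Y_u$. Also, $Y\to Y_u$ is
birational, and thus an isomorphism over the generic point of each prime
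divisor of $Y_u$. In particular, every vertical divisor does lie over a prime
divisor of $Y$.

\section{Slices and multiplicities}\label{sec:slices}
On the sets $U_u$ the torus quotient is locally a quotient by a finite group.
The boundary $B$ then comes from the Hurwitz formula.

\begin{lemma}\label{lem:slice}
Let $u$ be generic and write $q\colon U\to V$ for $U_u\to Y_u$. Put
$B_U=\sum_D(1-\frac1{\mu(D)})\,q(D)$, where $D$ runs over the invariant prime
divisors of $U$. For a form $\eta$ on $Y$ let $\Delta_V=\Delta_V(\eta)$ and
$\hD=\Delta_X(\widehat\eta)$. Then
\begin{equation}\label{eq:pullback}
\hD|_U=q^*(\Delta_V-B_U),
\end{equation}
and $(U,\hD|_U)$ is l.c.\ if and only if $(V,\Delta_V)$ is.
\end{lemma}
\begin{proof}
Weil divisors can be pulled back, as $q$ is equidimensional. Both claims are
local on $V$, so we may shrink $U$ to an invariant affine neighborhood of a
given point $x$. Let $\Gamma\subset T$ be the stabilizer of $x$. The closed
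orbit $Tx$ is the torus $T/\Gamma$. Extend its coordinates to semi-invariant
regular functions on $U$ and remove their zeros. This gives an equivariant
morphism $U\to T/\Gamma$. If $S$ is its fiber through $x$, then the action map
\[a\colon T\times S\to U\]
is the base change of $T\to T/\Gamma$, hence a finite \'etale $\Gamma$-cover.
So $S$ is normal, and $p=q|_S$ is the quotient map $S\to S/\Gamma=V$. Since $V$
is connected and $\Gamma$ fixes $x$, the slice $S$ is connected.

As $TS=U$, the group $\Gamma$ acts faithfully on $S$. Likewise, for an
invariant prime divisor $D$, the subgroup of $\Gamma$ fixing a component of
$S\cap D$ pointwise is the generic stabilizer of $D$. So $p$ has ramification
index $\mu(D)$ over $q(D)$, and the Hurwitz formula reads
\[\Delta_S(p^*\eta)=p^*(\Delta_V-B_U).\]
We have $a^*t_i=\tau_i\cdot t_i|_S$, where the $\tau_i$ are coordinates on $T$.
The terms $d(t_i|_S)$ are killed by a top form on $S$, so $a^*\widehat\eta$ is
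the product of $p^*\eta$ with a nowhere vanishing regular form on $T$. Hence
\[a^*\hD=\Delta_{T\times S}(a^*\widehat\eta)=T\times\Delta_S(p^*\eta).\]
The two displayed formulas give \eqref{eq:pullback}. The last claim follows
from Lemma~\ref{lem:lc}(ii), applied to $a$ and to $p$, and
Lemma~\ref{lem:lc}(iii).
\end{proof}

If no vertical divisor lies over $Z$, we follow \cite{Suess} and give $Z$ the
coefficient $-\infty$ in $B$. We will see that this does not happen in the
situation of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:effective}
The divisor $\hD$ is effective if and only if $\Delta\geq B$.
\end{lemma}
\begin{proof}
All components of $\hD$ are $T$-invariant. A vertical divisor $D$ over $Z$
meets $U_u$ for some generic $u$. By \eqref{eq:pullback}, its coefficient in
$\hD$ is non-negative exactly when that of $Z$ in $\Delta$ is at least
$1-\frac1{\mu(D)}$. So it suffices to show that a horizontal divisor $D$ always
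has coefficient $1$.

Such a $D$ is fixed pointwise by a non-trivial subtorus $T'$. A semi-invariant
function of order $0$ along $D$ restricts to a non-zero function on $D$, so its
weight is trivial on $T'$. Choose $t_i$ with weight non-trivial on $T'$. For
$f\in\CC(Y)^*$ the function $t_i^{\ord_Df}f^{-\ord_Dt_i}$ has order $0$, and
therefore $\ord_Df=0$. Next, the order of a Laurent polynomial in the $t_j$
over $\CC(Y)$ is the least order of its terms, because each term is a linear
combination of $T$-translates of the polynomial. The orders of the $t_j$ thus
generate $\ZZ$, and after a monomial change of coordinates they are
$1,0,\dots,0$. Then $\ord_D$ is the order along
$\{t_1=0\}\subset Y\times(\PP^1)^m$, where the coefficient is $1$.
\end{proof}

\begin{remark}
So far we have not assumed that $\pi$ is a morphism on $\Xn$.
Lemmas~\ref{lem:product} and~\ref{lem:effective} show that
$\glct_{GT}(X)\geq1$ if and only if $(Y,\Delta)$ is l.c.\ for all $G$-invariant
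anticanonical $\Delta\geq B$. This recovers \cite[Theorem~2.4]{Suess} for $X$.
\end{remark}

\section{Comparing thresholds}\label{sec:compare}
We now use the symmetry a second time, to find an open set which sees all of
$(Y,B)$ and on which the invariant anticanonical divisors move freely.

\begin{lemma}\label{lem:free}
Suppose that $\pi$ is a morphism on $\Xn$. Then there is a generic $u$ such
that $Y_u=Y$ and $B_U=B$ for $U=U_u$. Moreover, for some $k\geq1$ there is a
base point free linear system $\Lambda$ of Cartier divisors on $Y$ such that
$B+\frac1kH$ is anticanonical for all $H\in\Lambda$.
\end{lemma}
\begin{proof}
The sum $u_0+\dots+u_N$ is fixed by $G$, so it vanishes, and $0\in P$. Choose a
generic $u\in P$ so close to $0$ that it avoids the finitely many $P_x$ not
containing $0$. Then
\[U=U_u\subset\Xn\cap U_0.\]
The invariant morphism $\pi|_U$ induces an inverse of $Y\to Y_u$. Thus $Y=Y_u$
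and $q=\pi|_U$, and $B\geq B_U$ by the definition of $B$.

As $U\subset U_0$, there is a multiple $-kK_X$ of $L$ whose $T$-invariant
sections have no common zero on $U$. Each non-zero invariant section $s$ is the
inverse of an invariant form of level $k$. So $\frac1k\divisor(s)=\hD_s$ for an
anticanonical divisor $\Delta_s$ on $Y$, and Lemma~\ref{lem:effective} gives
\[\Delta_s\geq B\geq B_U.\]
Given $y\in Y$, choose $x\in U$ over $y$ and $s$ with $s(x)\neq0$. By
\eqref{eq:pullback} we have $\Delta_s=B_U$ near $y$. Hence $B=B_U$, and the
effective divisors $H_s=k(\Delta_s-B)$ have no common point. Finally
$H_s-H_{s'}=\divisor_Y(s/s')$, so the $H_s$ are Cartier and form a linear
system $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $U$, $k$ and $\Lambda$ from Lemma~\ref{lem:free}; in particular $K_Y+B$ is
$\QQ$-Cartier. By Lemmas~\ref{lem:product}(ii) and~\ref{lem:effective}, the
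divisors entering the two thresholds are
\[F=\Delta-B\ \text{ on }Y\qquad\text{and}\qquad Q=\hD\ \text{ on }X,\]
where $\Delta\geq B$ runs over the $G$-invariant anticanonical divisors. Such
$\Delta$ exist: average $B+\frac1kH$ over $G$, for any $H\in\Lambda$.

By Lemma~\ref{lem:product}(i) some divisor $E$ has log discrepancy $0$ for
$(X,Q)$. As $X$ is log terminal, $\ord_EQ>0$. So $(X,\lambda Q)$ is not l.c.\
for $\lambda>1$, and $\glct_{GT}(X)\leq1$.

It remains to show, for rational $\lambda\in[0,1]$, that $(X,\lambda Q)$ is
l.c.\ if and only if $(Y,B+\lambda F)$ is. Let $H\in\Lambda$ be general, and
put $\Delta'=B+\frac1kH$ and $\Theta=\lambda\Delta+(1-\lambda)\Delta'$. The
divisor $Q'=\widehat{\Delta'}$ is effective by Lemma~\ref{lem:effective}. Using
\eqref{eq:pullback} we have
\[\Theta=B+\lambda F+\tfrac{1-\lambda}kH,\qquad
\hT=\lambda Q+(1-\lambda)Q',\qquad
\hT|_U=\lambda Q|_U+\tfrac{1-\lambda}k\,q^*H.\]
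By Lemma~\ref{lem:lc}(iv), $(Y,B+\lambda F)$ is l.c.\ if and only if
$(Y,\Theta)$ is. Now
\[(Y,\Theta)\text{ l.c.}\ \Rightarrow\ (X,\hT)\text{ l.c.}\ \Rightarrow\
(X,\lambda Q)\text{ l.c.}\ \Rightarrow\ (U,\hT|_U)\text{ l.c.}\ \Rightarrow\
(Y,\Theta)\text{ l.c.}\]
The first implication is Lemma~\ref{lem:product}(i), and the second holds
because $Q'\geq0$. The third is Lemma~\ref{lem:lc}(iv) for the system
$q^*\Lambda$, and the fourth is Lemma~\ref{lem:slice}. So all these conditions
are equivalent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
For generic $u$ the map $Y\to Y_u$ is a birational morphism of normal
projective curves, hence an isomorphism. So $\pi$ is a morphism on $\Xn$. Its
fibers are finite unions of orbits, whose closures are the vertical divisors.
Thus $B$ is effective, with coefficient at least $\frac12$ at each point with a
non-reduced fiber.

Let $\Delta\geq B$ be $G$-invariant and anticanonical, so that
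$\deg\Delta\leq2$. Suppose that its coefficient at a point $y$ exceeds $1$.
Then the other coefficients sum to less than $1$. Hence $G$ fixes $y$, and at
most one non-reduced fiber lies over $Y\setminus\{y\}$. This contradicts each
of (i), (ii) and (iii). Therefore $\glct_G(Y,B)\geq1$.
Theorem~\ref{thm:main} gives $\glct_{GT}(X)=1$, and Tian's criterion applies.
\end{proof}

\section{Examples}
We illustrate the argument on two threefolds from \cite{Suess}, both with a
two-dimensional torus and with $Y=\PP^1$.

\subsection{A hypersurface of bidegree $(1,2)$}
Let $X=V(x_0y_0^2+x_1y_1^2+x_2y_2^2)\subset\PP^2\times\PP^2$, with $G=S_3$ and
$\pi=(x_0y_0^2:x_1y_1^2)$. Each of the three special fibers consists of a
divisor $\{x_i=0\}$ with $\mu=1$ and a divisor $\{y_i=0\}$ with $\mu=2$. So $B$
is half the sum of three points, and $\glct_{GT}(X)=1$. Every effective $\hD$
contains $\frac12\sum_i\{x_i=0\}$, so the invariant anticanonical systems have
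fixed components on $X$. The set $U$ of Lemma~\ref{lem:free} avoids these and
keeps the divisors $\{y_i=0\}$. This is why Bertini's theorem is applied on $U$
and not on $X$.

\subsection{The quadric threefold}
Let $X=V(x_0^2+x_1y_1+x_2y_2)\subset\PP^4$ and $\pi=(x_1y_1:x_2y_2)$. Let $G$
be generated by the involution exchanging $x_i$ and $y_i$ for $i=1,2$. It acts
trivially on $Y$, and $B=\frac12\cdot\{-1\}$. The worst divisor on $Y$ is
$F=\frac32\cdot\{-1\}$, and it corresponds to $Q=3\cdot\{x_0=0\}$. Both have
threshold $\frac13$, so $\glct_{GT}(X)=\glct_G(Y,B)=\frac13$.

\end{document}
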